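\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{lemm}{Lemma}[subsection]
\newtheorem{theo}[lemm]{Theorem}
\newtheorem{coro}[lemm]{Corollary}
\newtheorem{prop}[lemm]{Proposition}
\newtheorem*{theo*}{Theorem}
\theoremstyle{definition}
\newtheorem{nota}[lemm]{Notation}
\newtheorem*{defi*}{Definition}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ch}{ch}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PF}{\PP(F^\vee)}

\title{The ten quadrics of a genus sixteen K3 surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

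\begin{document}
\maketitle

\begin{abstract}
Han showed, by computing examples with Macaulay2, that the projectivized rank
two Mukai bundle of a general K3 surface of genus sixteen embeds in $\PP_9$ as
the base scheme of ten quadrics, and that these quadrics define a map of degree
two. We give a short proof that needs no computer and no projective model of the
surface. It rests on Mukai's inequality for stable sheaves. We also prove by
hand that the quadrics generate the homogeneous ideal, and that Han's
construction from Mukai's parameters produces all of them.
\end{abstract}

\section{Introduction}

We work over $\CC$ with a polarized K3 surface $(S,h)$ of genus $16$, so that
$h^2=30$. The starting point is the following result of Mukai.

\begin{theo*}[{\cite[Prop.~1.3, 2.2]{Muk16}}]
If $(S,h)$ is general, there is a simple, rigid, globally generated vector
bundle $F$ of rank $2$ on $S$ with
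\[
c_1(F)=h,\qquad c_2(F)=9,\qquad h^0(F)=10,\qquad h^1(F)=h^2(F)=0.
\]
\end{theo*}

Debarre, Han, O'Grady and Voisin \cite[\S8]{DHOV} attached a threefold to this
bundle.

\begin{defi*}
Put $W=H^0(F)$, and let $\PP_9$ be the projective space whose linear forms are
the elements of $W$. Let $p_S\colon\PF=\Proj(\Sym F)\to S$ be the projection and
$H$ the tautological class. We write $\varphi\colon\PF\to\PP_9$ for the morphism
given by $|H|$, $X$ for its image, and
\[
V=H^0(\cI_X(2))=\ker\bigl(S^2W\to H^0(S^2F)\bigr).
\]
\end{defi*}

They proved that $\dim V\geq10$ \cite[Lemma~8.3]{DHOV}. Section~2 is a complete
new proof of the theorem below, which is due to Han
\cite[Th.~2.3.2, Cor.~2.4.1, Cor.~3.2.1]{Han}.

\begin{theo*}[Cor.~\ref{embedding}, Th.~\ref{equations}, Cor.~\ref{degree}]
For $(S,h)$ general, $\varphi$ is an embedding, $\dim V=10$, and $X$ is the
scheme-theoretic intersection of the quadrics of $V$. The rational map
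$\PP_9\dashrightarrow\PP(V^\vee)$ given by these quadrics has degree $2$.
\end{theo*}

Han builds quadrics from Mukai's unirational parametrization of the moduli
space, and finds by machine the Hilbert polynomial of their base scheme in an
example. For the embedding he uses Beauville's ampleness criterion \cite{Bea}
and a second machine computation, which shows that $S$ is a linear section of
$G(2,10)$. We neither use nor reprove that last statement. We know of no other
proof of the theorem; Meng \cite[\S2]{Men} takes it from \cite{Han}.

Our idea is to consider the subsheaf of $F$ generated by the equations of a
point or of a line of $\PP_9$. The kernel of its evaluation map is stable.
Mukai's inequality for this kernel gives the embedding. The same inequality,
applied to an extension and to two pieces of it, gives a vanishing lemma. Used
for the empty set, a point and a line, this lemma determines in turn the number
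of quadrics, their base locus, and the tangent spaces of their base scheme.

Bounding sections through a kernel bundle is Lazarsfeld's method \cite{Laz}; see
also \cite{Yos}. Meng \cite[Lemmas~3.1, 3.2]{Men}, following Yoshioka, proves
that other groups $\Ext^1(F,-)$ vanish on these surfaces by showing that a
nonsplit extension would be stable and would violate the inequality.
Lemma~\ref{vanishing} is a variant in which the inequality is also what rules
out destabilizing subsheaves. The Segre class computation of the degree is
Han's, and we repeat it for completeness.

\bigskip
Section~3 is not needed for the theorem. It proves two complements which also
depend on the computer in \cite{Han}: the quadrics generate the homogeneous
ideal of $X$ (Theorem~\ref{ideal}), and the quadrics of Han's construction span
$V$ (Proposition~\ref{effective}).

\section{Equations of $X$ via Mukai's inequality}

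All our conclusions are constructible conditions in a family of triples
$(S,h,F)$. So they hold for a general surface once they hold for a very general
one, and \emph{from now on we assume that $\Pic(S)=\ZZ h$}.

\subsection{Stable sheaves on $S$}

For a coherent sheaf $A$ on $S$ of rank $r$, with $c_1(A)=dh$ and $\chi(A)=r+s$,
we write $v(A)=(r,d,s)$. This vector is additive in exact sequences. We call
$d=d(A)$ the degree and $\mu(A)=d/r$ the slope, and we put $s(A)=s$. Stable
means torsion free and slope stable. We have $v(\OO_S)=(1,0,1)$ and
$v(F)=(2,1,8)$. The bundle $F$ is stable, because $F(-h)=F^\vee$ and
$h^0(F^\vee)=h^2(F)=0$.

A stable sheaf $A$ is simple, so Riemann--Roch and Serre duality give
$2rs-30d^2=\chi(A,A)\leq2$. This is Mukai's inequality \cite{Muk87}:
\begin{equation}\label{mukai}
rs\leq 15d^2+1.
\end{equation}
We use the following standard facts (see \cite[Ch.~1]{HL}).
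\begin{enumerate}[(a)]
\item A saturated subsheaf of a vector bundle on $S$ is a vector bundle. Every
nonzero bundle has a saturated stable subsheaf whose slope is maximal among all
subsheaves.
\item If $A\to B$ is a nonzero map of stable bundles and $\mu(A)\geq\mu(B)$,
then it is an isomorphism.
\item Let $E$ be a stable bundle and $U$ a vector space. If a saturated subsheaf
of $U\otimes E$ contains no $u\otimes E$ with $u\neq0$, then all its nonzero
subsheaves have slope $<\mu(E)$.
\end{enumerate}
For (c), apply (b) to the projections to $E$ of the subsheaf given by (a), and
use that $E$ is simple.

\begin{lemm}\label{kernel}
Let $A$ be a torsion free sheaf with $v(A)=(r,d,s)$, generated by a subspace
$U\subset H^0(A)$ of dimension $k>r$. Then $d\geq1$. If $d=1$, the kernel of
$U\otimes\OO_S\to A$ is a stable bundle and $(k-r)(k-s)\leq16$.
\end{lemm}
\begin{proof}
The kernel is a bundle without sections, with vector $(k-r,-d,k-s)$. By (c) all
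its nonzero subsheaves have degree $\leq-1$. Hence $d\geq1$, and for $d=1$ the
kernel is stable. The inequality is then (\ref{mukai}).
\end{proof}

\subsection{Linear sections and smoothness of $X$}

\begin{nota}
Let $U\subset W$ have dimension $k\geq3$, and let $\Lambda_U\subset\PP_9$ be the
linear space with equations $U$. Define $M_U$ and $Q_U$ by the exact sequence
\[
0\to M_U\to U\otimes\OO_S\to F\to Q_U\to0,
\]
and let $F_U\subset F$ be the image of the middle map. We put $M=M_W$.
\end{nota}

By the definition of $\varphi$ we have an equality of schemes
\begin{equation}\label{preimage}
\varphi^{-1}(\Lambda_U)=\Proj(\Sym Q_U).
\end{equation}
Lemma~\ref{kernel} gives $d(F_U)\geq1$. Since $F$ is stable, $F_U$ has rank $2$
and degree $1$. So $Q_U$ has finite length $n$, and $v(F_U)=(2,1,8-n)$. By the
same lemma $M_U$ is stable, and
\begin{equation}\label{vector}
v(M_U^\vee)=(k-2,\,1,\,k-8+n),\qquad (k-2)(k-8+n)\leq16 .
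\end{equation}

\begin{coro}\label{embedding}
The morphism $\varphi$ is a closed embedding.
\end{coro}
\begin{proof}
For $k=9$ we get $7(1+n)\leq16$, so $n\leq1$. By (\ref{preimage}), every
nonempty fiber of the proper morphism $\varphi$ is a single reduced point.
\end{proof}

We identify $X$ with $\PF$.

\subsection{A vanishing lemma}

\begin{lemm}\label{vanishing}
Let $N$ be a stable bundle with $v(N)=(r,1,s)$, where $r\geq6$ and $s\geq1$.
Then $\Ext^1(F,N)=0$.
\end{lemm}
\begin{proof}
Let $0\to N\to T\to F\to0$ be an extension. Then $v(T)=(r+2,2,s+8)$ and
$(r+2)(s+8)\geq72>61$, so $T$ is not stable by (\ref{mukai}). By (a) there is an
exact sequence
\[
0\to A\to T\to B\to0
\]
where $A$ is a stable bundle, $\mu(A)\geq\mu(T)>0$, and $B\neq0$ is torsion
free. As $N$ and $F$ are stable of positive slope, every nonzero torsion free
quotient of $T$ has degree $\geq1$. It follows that $d(A)=d(B)=1$, and then that
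$B$ is stable. The ranks $a,b$ of $A,B$ satisfy $a+b\geq8$, and $a\leq b$ since
$\mu(A)\geq\mu(T)$. Now (\ref{mukai}) gives
\[
9\leq s(T)=s(A)+s(B)\leq\lfloor16/a\rfloor+\lfloor16/b\rfloor .
\]
The right side is at most $5+3$ if $a=3$, and at most $4+4$ if $a\geq4$.
Therefore $a\leq2$, and $\mu(A)\geq\mu(F)>\mu(N)$. So $A$ is not contained in
$N$, and $A\to F$ is an isomorphism by (b). The extension splits.
\end{proof}

\begin{prop}\label{restriction}
Assume that $\Lambda_U$ is empty, a point, or a line meeting $X$.
\begin{enumerate}[i)]
\item The multiplication map $U\otimes W\to H^0(F_U\otimes F)$ is surjective.
\item Let $U\subset U'\subset W$ with $F_U=F_{U'}$. Then every quadratic form on
$\Lambda_U$ that vanishes on $\Lambda_{U'}$ is the restriction of an element
of $V$.
\end{enumerate}
\end{prop}
\begin{proof}
We have $k\geq9$, or else $k=8$ and $n\geq1$. By (\ref{vector}),
Lemma~\ref{vanishing} applies to $M_U^\vee$. Serre duality gives
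$H^1(M_U\otimes F)=0$, and this implies i).

For ii), note that $U\otimes W$ and $U'\otimes W$ have the same image in
$H^0(F\otimes F)$ by i). So they have the same image in $H^0(S^2F)$, that is,
$U'\cdot W\subset U\cdot W+V$ in $S^2W$. Restrict this inclusion to $\Lambda_U$.
\end{proof}

\subsection{The ten quadrics}

\begin{theo}\label{equations}
The map $S^2W\to H^0(S^2F)$ is surjective, $\dim V=10$, and the base scheme $X'$
of $V$ is equal to $X$.
\end{theo}
\begin{proof}
\emph{The empty set.} Proposition~\ref{restriction}~i) for $U=W$ gives the
surjectivity, as $S^2F$ is a direct summand of $F\otimes F$. Consider
\[
0\to M\otimes F\to W\otimes F\to F\otimes F\to0.
\]
We have $H^2(M\otimes F)=\Hom(F,M^\vee)^\vee=0$ by stability. So $F\otimes F$
has no higher cohomology, and $h^0(S^2F)=\chi(S^2F)=45$ by Riemann--Roch. Hence
$\dim V=55-45=10$.

\smallskip
\emph{Points.} Let $\Lambda_U$ be a point outside $X$. Then $F_U=F$ by
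(\ref{preimage}). By Proposition~\ref{restriction}~ii) with $U'=W$, some element
of $V$ is nonzero at this point. So $X'=X$ as sets.

\smallskip
\emph{Lines.} As $X$ is smooth and contained in $X'$, it remains to show that
$T_xX'=T_xX$ for all $x\in X$. Suppose that a line $\ell=\Lambda_U$ is tangent
at $x=\Lambda_{U'}$ to $X'$ but not to $X$. On $\ell$, every element of $V$
vanishes twice at $x$. One of them is not identically zero on $\ell$, by the
previous step and because $\ell\not\subset X$. So $\ell\cap X$ is the single
point $x$, and it is reduced since $\ell$ is not tangent to $X$.

By (\ref{preimage}), $Q_U$ is then supported at one point and has a
one-dimensional fiber there. Thus $Q_U\simeq\OO_Z$ with $Z\simeq\ell\cap X$, and
$Q_U$ has length $1$. Its quotient $Q_{U'}$ is nonzero, so $F_U=F_{U'}$.
Proposition~\ref{restriction}~ii) now gives an element of $V$ whose restriction
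to $\ell$ has a simple zero at $x$. This is a contradiction.
\end{proof}

\subsection{The double cover}

Let $f$ be the class of a fiber of $p_S$. In the cohomology of $X$ we have
\[
h^2=30f,\qquad H^2=hH-9f,\qquad Hf=1,\qquad H^2h=30,\qquad H^3=21,
\]
and $c(T_X)=(1+2H-h)(1+24f)$.

\begin{coro}\label{degree}
The quadrics of $V$ define a morphism of degree $2$ from the blow-up of $\PP_9$
along $X$ onto $\PP(V^\vee)$.
\end{coro}
\begin{proof}
The base scheme is $X$, so we get a morphism on the blow-up. Let $N_X$ be the
normal bundle of $X$. By \cite[Prop.~4.4]{Ful} the degree is
$2^9-\int_X(1+2H)^9c(N_X)^{-1}$. Here $c(N_X)^{-1}=(1+H)^{-10}c(T_X)$, and
\[
(1+2H)^9(1+H)^{-10}=1+8H+19H^2+2H^3 .
\]
The integral is $40H^3-19H^2h+240Hf=840-570+240=510$, and $512-510=2$.
\end{proof}

This completes the proof of the theorem of the introduction.

\section{Further results}

\subsection{Linear syzygies and the homogeneous ideal}

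By Theorem~\ref{equations}, the differentials of the quadrics give an exact
sequence of bundles
\begin{equation}\label{vertex}
0\to\cK\to V\otimes\OO_X(H)\to N_X^\vee(3H)\to0 .
\end{equation}
The rank four bundle $\cK$ is Han's vertex bundle, and its link with linear
syzygies is also his \cite[Lemma~3.3.3, Prop.~3.4.1]{Han}. The conormal and
Euler sequences give
\[
\ch(\cK)=10e^H-10e^{2H}+(3-24f)e^{3H}+e^{H+h},
\]
so $c_1(\cK)=h$ and $\ch_2(\cK)=-H^2+hH-9f=0$.

\begin{lemm}\label{eight}
We have $h^0(\cK)\leq8$.
\end{lemm}
\begin{proof}
Viewing quadrics as symmetric tensors, we have $V\subset H^0(M\otimes F)$. Let
$B$ be the kernel of $V\otimes\OO_S\to M\otimes F$; it has no sections. Tensor
this map with $F$ to get
\[
(\sigma,\theta)\colon V\otimes F\to(M\otimes S^2F)\oplus M(h).
\]
Since $N_X^\vee(H)\subset W\otimes\OO_X$, pushing (\ref{vertex}) forward shows
that $B=p_{S*}(\cK(-H))$ and that $G:=p_{S*}\cK$ is the kernel of $\sigma$. So
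there is an exact sequence
\[
0\to B\otimes F\to G\xrightarrow{\ \theta\ }M(h).
\]
On a general fiber of $p_S$, the bundle $\cK$ has degree $0$ and its summands
have degree $\leq1$. Say that $b$ of them have degree $1$ and $c$ have degree
$0$. Either $(b,c)=(0,4)$, or $b\geq1$ and $b+c\leq3$. The ranks of $B$, $G$ and
$\theta(G)$ are $b$, $2b+c\leq6$ and $c$. Nonzero subsheaves obey the following
bounds.
\begin{enumerate}[i)]
\item In $G$ they have slope $<\frac12$. This is (c), since $\sigma$ does not
vanish on $q\otimes F$ for $0\neq q\in V$.
\item In $B\otimes F$ they have slope $\leq\frac12-\frac1b$. Indeed subsheaves
of $B$ have degree $\leq-1$ by (c), and tensoring with $F$ preserves slope
semistability \cite[Th.~3.1.4]{HL}.
\item In $M(h)$ their degree is less than their rank, by stability of $M$.
\end{enumerate}

Suppose that $h^0(G)\geq9$. A nonzero map from a globally generated sheaf to
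$\OO_S$ splits. So the sections of $G$ generate a subsheaf
$A\oplus\OO_S^{\,t}$ with $\Hom(A,\OO_S)=0$. Put $v(A)=(r,d,s)$ and $k=h^0(A)$.
Then $k+t\geq9$ and $r+t\leq2b+c$, so $k-r\geq3$. Lemma~\ref{kernel} gives
$d\geq1$, and i) gives $r\geq3$. As $h^2(A)=0$ we have $k\geq r+s$, so the same
lemma shows that
\begin{equation}\label{sections}
r(k-r)\leq(k-s)(k-r)\leq16\qquad\text{if }d=1.
\end{equation}
\begin{itemize}
\item[---] Let $b=1$ or $2$. Then $r>c$, so $A\cap(B\otimes F)\neq0$. Apply ii)
to this intersection and iii) to $\theta(A)$. We find $d\leq-1+1$ if $b=1$, and
$d\leq0+0$ if $b=2$. Both contradict $d\geq1$.
\item[---] Let $b=3$. Then $G=B\otimes F$, and ii) forces $r=6$ and $d=1$. This
contradicts (\ref{sections}).
\item[---] Let $b=0$. Then $r+t\leq4$, $k-r\geq5$, and $d=1$ by i). So
(\ref{sections}) forces $r=3$, $k=8$, $t=1$ and $s\geq5$. The map
$p_S^*(A^{\vee\vee}\oplus\OO_S)\to\cK$ is generically bijective, between bundles
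with the same $c_1$, so it is an isomorphism. But
$\ch_2(A^{\vee\vee})\geq s-r\geq2$, whereas $\ch_2(\cK)=0$.\qedhere
\end{itemize}
\end{proof}

\begin{theo}\label{ideal}
The threefold $X$ is projectively normal, and its homogeneous ideal $I$ is
generated by $V$.
\end{theo}
\begin{proof}
By (\ref{vertex}) the bundle $\cK^\vee(H)$ is globally generated, so $4H-h$ is
nef. Hence $mH-K_X=(m+2)H-h$ is ample for $m\geq3$. By Kodaira vanishing and the
proof of Theorem~\ref{equations}, $S^mF$ has no higher cohomology for any
$m\geq1$. In particular $h^0(S^3F)=\chi(S^3F)=128$.

We study the $\Sym W$-module $R=\bigoplus_{m\geq0}H^0(S^mF)$ by the usual Koszul
technique (cf.\ \cite[Ch.~5]{Wey}). The bundle
$Z_m=(\wedge^mW\otimes\OO_S)/\wedge^mM$ has the acyclic resolution
\[
0\to Z_m\to\wedge^{m-1}W\otimes F\to\wedge^{m-2}W\otimes S^2F\to\dots\to S^mF\to0 .
\]
Therefore $\Tor_i(R,\CC)_{i+j}=H^{j-1}(Z_{i+j})$ for $j\geq2$. This is zero for
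$j\geq4$.

We claim that it is also zero for $j=3$ and $i\leq1$. The dual of $H^2(Z_m)$ is
the space of alternating $m$-forms on $W$ that vanish on every fiber $M_y$.
A nonzero section of $F$ has finitely many zeros, by stability. As
$\dim\PP(W)<\dim S^5$, no such section vanishes at five general points
$y_1,\dots,y_5$. So $W\simeq F_{y_1}\oplus\dots\oplus F_{y_5}$. In a basis
adapted to this decomposition, any four vectors lie in a common $M_{y_\nu}$.
Hence $H^2(Z_m)=0$ for $m\leq4$, as claimed.

Together with Theorem~\ref{equations}, this shows that $R=\Sym W/I$ and that $I$
is generated in degrees $\leq3$. Moreover $\dim I_3=220-128=92$. A relation
$\sum w_iq_i=0$ with $w_i\in W$ and $q_i\in V$ gives $\sum w_i\,dq_i=0$ along
$X$. So the kernel of $V\otimes W\to I_3$ lies in $H^0(\cK)$. By
Lemma~\ref{eight} this map has rank at least $92$, and it is onto.
\end{proof}

\subsection{The quadrics in terms of Mukai's parameters}

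Only here do we use Mukai's model \cite{Muk16}, in the form recalled in
\cite[\S2.1]{Han}. Let $L$ be a vector space of dimension $4$. Two general
pencils $P\subset S^2L$ and $P'\subset S_{2,1}L$ define $S$ as a family of cubic
curves in $\PP_3=\PP(L)$, whose general member is a smooth twisted cubic. This
family comes with:
\begin{itemize}
\item[---] a globally generated bundle $E$ of rank $3$, with $c_1(E)=h$ and
$h^2(E)=0$;
\item[---] identifications $H^0(E)=S^2L/P$ and
$W=S_{2,1}L/((L\otimes P)\oplus P')$;
\item[---] a map $E\otimes L\to F$, whose fibers are the $2\times3$ matrices of
linear forms defining the cubics. On sections it is induced by the projection
$S^2L\otimes L\to S_{2,1}L$.
\end{itemize}
For $x\in\PP_3$, let $\Pi_x\subset\PP_9$ be the linear space defined by the
image of $H^0(E)\otimes x$ in $W$. For a plane $\pi\subset\PP_3$, put
$\Sigma_\pi=\bigcup_{x\in\pi}\Pi_x$. This is the locus where an explicit
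$3\times8$ matrix of linear forms drops rank. The loci $\Sigma_\pi$, the bundle
$T$ below and the first paragraph of the next proof come from
\cite[\S2.2]{Han}. The rest replaces the machine computations.

\begin{prop}\label{effective}
Every quadric containing some $\Sigma_\pi$ contains $X$. If
$\pi_1,\dots,\pi_4$ are linearly independent planes, the four spaces
$H^0(\cI_{\Sigma_{\pi_i}}(2))$ span $V$.
\end{prop}
\begin{proof}
Three points spanning $\pi$ give a map $p_S^*E\to\OO_X(H)^{3}$. Its determinant
is a section of $\OO_X(3H-h)$ whose zeros lie in $\Sigma_\pi$. So $\Sigma_\pi$
contains either $X$ or a prime divisor of $X$ of class $aH+bh$ with $b<0$. As
$F$ is stable, $H^0(S^aF(bh))=0$ for $a\leq2$. Thus $a\geq3$, and this divisor
lies in no member of $|2H|$. The first assertion follows.

A nonzero torsion free quotient of $E$ of degree $\leq0$ would be trivial by
Lemma~\ref{kernel}, and $h^2(E)=0$ forbids this. So $E$ is stable. Each
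$x\in\PP_3$ gives a nonzero map $E\to F$, since the matrix of a smooth twisted
cubic vanishes nowhere. By stability its image has rank $2$ and degree $1$, so
its kernel is $\OO_S$. The kernel on sections is thus one-dimensional. It is
spanned by $x^2$, which is nonzero modulo the general pencil $P$. We obtain an
exact sequence of bundles on $\PP_3$
\[
0\to\OO(-3)\to\OO(-1)^8\to W\otimes\OO\to T\to0,
\]
in which the first map is given by eight independent quadrics, and
$\Pi_x=\PP(T_x^\vee)$. Its symmetric square is a resolution of $S^2T$:
\[
0\to\OO(-6)\to\OO(-4)^8\to\OO(-3)^{10}\oplus\OO(-2)^{28}\to\OO(-1)^{80}
\to S^2W\otimes\OO .
\]
The third and fourth terms have no cohomology. By Serre duality and the
independence of the eight quadrics, $H^3(\OO(-6))\to H^3(\OO(-4))^8$ is onto,
with a kernel of dimension $2$. Hence $S^2W\to H^0(S^2T)$ is onto, with a kernel
$V_0$ of dimension $2$. The resolution also gives $h^2(S^2T(-1))=0$ and
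$\chi(S^2T(-1))=-10+32-20=2$. So $S^2T(-1)$ has two independent sections
$t_1,t_2$.

A quadric contains $\Sigma_\pi$ exactly when its image in $H^0(S^2T)$ vanishes
on $\pi$. Hence $V_0\subset V$, and every section of $S^2T$ divisible by a
linear form lies in $V/V_0$, which has dimension $8$ by
Theorem~\ref{equations}. It follows that $H^0(S^2T(-2))=0$: the multiples of a
nonzero section by products of two linear forms would span ten dimensions.
A nontrivial relation $lt_1=l't_2$ with $l,l'$ linear would give such a section,
namely $t_1/l'$, so there is none. If $l_i$ is an equation of $\pi_i$, the eight
sections $l_it_j$ are therefore a basis of $V/V_0$.
\end{proof}

\end{document}
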